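\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\bH}{\mathbb H}
\newcommand{\lazy}{\widetilde{\mathcal T}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\,\mathrm d}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\w}{\mathsf w}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\dist}{dist}

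\title{Dikin walks beyond the symmetry parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Kook proved that the Dikin walk with a regular $\bar\nu$-symmetric metric mixes in $\Ot(d\bar\nu)$ steps. For the same walk, we replace $\bar\nu$ by a weak Poincar\'e constant of the metric, and we prove a converse. We then bound this constant in three settings. On the $n\times n$ positive-semidefinite cone truncated by constraints of rank $k$, their bound $\Ot(n^4)$ improves to $\Ot(n^2(n+k))$, which is sharp for every $k$. On a polytope given by variable bounds and further inequalities of rank $k$, their bound $\Ot(d^2)$ improves to $\Ot(dk)$. For a strongly self-concordant barrier with parameter $\nu$ we obtain $\Ot(d\nu)$, although $\bar\nu$ can be of order $\nu^2$. Our second theorem shows that, with a random radius, $\chi^2$-contraction holds without either of their two second-order hypotheses.
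\end{abstract}

\section{Introduction}

The Dikin walk of Kannan and Narayanan~\cite{KN} samples from a convex body in $\R^d$ using Gaussian proposals whose covariance follows a local metric. With the logarithmic barrier of a polytope with $m$ inequalities, it mixes from a warm start in $\Ot(md)$ steps. Weighting the inequalities brought the bound to $\Ot(d^{5/2})$~\cite{CDWY}, then $\Ot(d^{9/4})$~\cite{Kook}, and recently $\Ot(d^2)$~\cite{CK,Lu}.

Chen and Kook~\cite{CK} derive the last bound from two general theorems, in a framework that goes back to Laddha, Lee, and Vempala~\cite{LLV}. The first gives total-variation (TV) mixing in $\Ot(d\bar\nu)$ steps under first-order conditions on the metric. Here the symmetry parameter $\bar\nu$ bounds the squared local norm of every $h$ for which $x\pm h$ is feasible. The second gives $\chi^2$-contraction under two further conditions on second derivatives.

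The parameter $\bar\nu$ is a worst case over all points and directions, and it can be far too large. For $n\times n$ positive-semidefinite (PSD) matrices it gives $\Ot(n^4)$ steps even if the only constraint is $\Tr X\le1$. Theorem~\ref{thm:tv} shows that the walk is governed instead by a weak Poincar\'e constant, which is always $O(\bar\nu)$. Most of our work lies in estimating this constant. The resulting bounds concern exactly the chains of~\cite{CK} and gain up to a factor of $n$ on PSD cones and $d$ on polytopes. Theorem~\ref{thm:gap} removes both second-order conditions when the radius is drawn afresh at each step. Table~\ref{tab} lists the results.

\begin{table}[h]
\centering\small
\caption{Steps from a warm start. The rank of the linear constraints, not counting variable bounds, is $k$. Only the last entry of the last row uses a random radius.}\label{tab}
\begin{tabular}{llll}
\toprule
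Setting & Guarantee & Chen--Kook & This paper\\
\midrule
General metric & TV & $\Ot(d\bar\nu)$ & $\Ot(dP)$, with a converse\\
Truncated PSD cone, hybrid metric & TV & $\Ot(n^4)$ & $\widetilde\Theta(n^2(n+k))$\\
Polytope, Lee--Sidford metric & TV & $\Ot(d^2)$ & $\Ot(dk)$\\
Convex body, entropic barrier & TV & $\Ot(d^3)$ & $\Ot(d^2)$\\
Polytope, Lee--Sidford metric & $\chi^2$ & $O(d^2\log^{22}m)$ & $O(d^2\log^3m)$\\
\bottomrule
\end{tabular}
\end{table}

Our results are about the Dikin walk itself. A different algorithm of Gu, Shi, Tian, and Yang~\cite{GSTY} samples polytopes in $\Ot(m)$ iterations, matching the worst-case Poincar\'e constant of the logarithmic barrier. When $k$ is comparable to the ambient dimension, we recover the exponents of~\cite{CK} for polytopes and PSD cones and do not lower them.

\section{Preliminaries}

\subsection{Basic setup and notation}

Let $\K\subset\R^d$ be a convex body with interior $\Omega$, and let $\pi\propto e^{-\theta\cdot x}1_\Omega$. We write $a\lesssim b$ for $a\le Cb$. The constants $c,C$ may change from line to line and depend at most on the constant $\gamma$ below. The notation $\Ot$ hides powers of logarithms of the dimension, the number of inequalities, the barrier parameter, the warmness and the inverse accuracy.

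\begin{fact}\label{fact:lc}
Let $Y$ have a log-concave density $p$ on $\R^k$ with support $S$, and let $\bar p=\sup p$.
\begin{enumerate}
\item[(a)] $p(\E Y)\ge e^{-k}\bar p$, \ $\E\log(\bar p/p(Y))\le k$, \ and $\E(\bar p/p(Y))^{1/2}\le2^k$.
\item[(b)] If $p(z)\ge e^{-k}\bar p$ and $0<t<1$, then $Y\in tz+(1-t)S$ with probability at least $1-2kt$.
\item[(c)] If $Y$ is isotropic, then $2^{-7k}\le p(0)\le k(20k)^{k/2}$, and $|\log_2(p(y)/p(0))|\le9k|y|$ for $|y|\le1/9$.
\end{enumerate}
\end{fact}

Parts (a) and (b) follow by integrating $p(tz+(1-t)y)\ge p(z)^tp(y)^{1-t}$ over $y$ and using Jensen's inequality. Part (c) is \cite[Theorem~5.14]{LV}.

\subsection{Local metrics and the Dikin walk}

A local metric is a $C^1$ field $g$ of positive definite matrices on $\Omega$. We put $\|h\|_x^2=h\tp g(x)h$ for vectors and $\|\alpha\|_*^2=\alpha\tp g(x)^{-1}\alpha$ for gradients and other covectors. The Dikin walk with radius $r$ and step size $\eta=r/\sqrt d$ draws $h\sim\mathsf N(0,g(x)^{-1})$, proposes $x+\eta h$, and applies the Metropolis filter for $\pi$. Its lazy kernel is $\lazy$.

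Let $\mu(x,h)$ be the joint density of $x\sim\pi$ and $h$. The Dirichlet form of the non-lazy walk is
\begin{equation}\label{eq:form}
\cE_\eta(f)=\frac12\iint\bigl(f(x+\eta h)-f(x)\bigr)^2\min\{\mu(x,h),\mu(x+\eta h,h)\}\D x\D h .
\end{equation}
Along the proposal path,
\begin{equation}\label{eq:score}
-h\cdot\nabla_x\log\mu=\theta\cdot h+\Xi,\qquad
\Xi(x,h):=\tfrac12h\tp\mathrm Dg(x)[h]\,h-\tfrac12\Tr\bigl(g(x)^{-1}\mathrm Dg(x)[h]\bigr).
\end{equation}
Put $\theta_0=\theta$ if $\theta\ne0$, and let $\theta_0$ be any nonzero vector otherwise. The set of \emph{downhill} pairs is $\bH=\{(x,h):\theta_0\cdot h\le0\}$.

\subsection{Regularity conditions}

Fix $x$, choose linear coordinates with $g(x)=I$, and put $\cJ_{ijl}=\partial_lg_{ij}(x)$ and $\tau_i=\sum_j\cJ_{ijj}$.

\begin{definition}
The metric $g$ is \emph{admissible} if the following hold at every $x\in\Omega$:
\begin{enumerate}
\item[(i)] strong self-concordance (SSC): $\|\cJ[\cdot,\cdot,v]\|_{\mathrm F}\le2\|v\|_x$ for all $v$;
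\item[(ii)] bounded mixed trace: $|\tau|\le\gamma\sqrt d$, for a universal constant $\gamma$;
\item[(iii)] $x+h\in\K$ whenever $\|h\|_x\le1$.
\end{enumerate}
\end{definition}

Theorem~1 of~\cite{CK} assumes admissibility and, in addition, that $\|h\|_x^2\le\bar\nu$ whenever $x\pm h\in\K$. The Lee--Sidford (LS), Lewis-weight, John and hybrid PSD metrics are admissible~\cite[\S6]{CK}. So is the Hessian of any SSC barrier~\cite[Remark~1]{CK}, such as the logarithmic barrier~\cite{LLV}.

\begin{fact}[{\cite[proof of Lemma~5]{CK}}]\label{fact:moment}
If $g$ is admissible, then $(\E_h|\Xi(x,h)|^\ell)^{1/\ell}\le2(2+\gamma)\ell^{3/2}\sqrt d$ for all $x\in\Omega$ and $\ell\ge2$.
\end{fact}

\begin{definition}
Let $\cI(u)=\int\|\nabla u\|_*^2\D\pi$. For $\delta\ge0$, the \emph{weak Poincar\'e constant} $P_g(\delta)$ is the least $P\ge0$ such that $\Var_\pi u\le P\,\cI(u)+\delta$ for every $C^1$ function $u:\Omega\to[0,1]$.
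\end{definition}

By scaling, $P_g(0)$ is the usual Poincar\'e constant.

\section{Main results}

\subsection{Mixing with a fixed radius}

\begin{theorem}\label{thm:tv}
Let $g$ be admissible, $\eps\in(0,1/2)$, and $1+\chi^2(\nu_0\,\|\,\pi)\le M$. Let $P\ge\max\{1,P_g(\eps^4/(16M^2))\}$ and $L=\log(dPM/\eps)$. For a radius $r\asymp L^{-3/2}$, the lazy Dikin walk started from $\nu_0$ is within TV distance $\eps$ of $\pi$ after
\[
O\bigl(d\,P\,L^3\log(M/\eps)\bigr)\quad\text{steps}.
\]
Conversely, let $\ell\ge2$ and $r\le c\ell^{-3/2}$. If the walk is within $\eps$ of $\pi$ after $T$ steps from every $\nu_0\le2\pi$, then $T\gtrsim dr^{-2}P_g(2\eps+CTe^{-\ell})$.
\end{theorem}

Proposition~\ref{prop:chord} gives $P_g(0)\le16\bar\nu$, so Theorem~\ref{thm:tv} contains \cite[Theorem~1]{CK}.

\subsection{Mixing with a random radius}

In the \emph{random-radius Dikin walk} with parameter $N$, each step is a Dikin step with $\eta=e^{-NU}$, where $U$ is uniform on $[0,1]$ and independent of the past.

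\begin{theorem}\label{thm:gap}
Let $g$ be admissible, $P\ge\max\{1,P_g(0)\}$, and $N\ge C\log(2dP)$. For all $\nu_0$ and $T\ge0$, the lazy random-radius walk satisfies
\[
\chi^2(\nu_0\lazy^{\,T}\,\|\,\pi)\le\exp\Bigl(-\frac{cT}{dPN}\Bigr)\chi^2(\nu_0\,\|\,\pi).
\]
\end{theorem}

Thus, at the cost of one logarithm and a random radius, the conclusion of \cite[Theorem~2]{CK} needs neither lower-trace self-concordance nor fourth-order bootstrap control. The LS, Lewis-weight and John metrics have $\bar\nu\lesssim d\log^2m$~\cite[Corollary~2]{CK}. All three walks therefore reach $\chi^2\le\eps$ in $O(d^2\log^3m\,\log(M/\eps))$ steps.

\subsection{Truncated PSD cones, polytopes and barriers}

The next three corollaries concern the fixed-radius walk and TV mixing, for any exponential target. We write $n$ for the size of the matrices, so that $d=n(n+1)/2$; the two letters are exchanged in~\cite{CK}.

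\begin{corollary}[Truncated PSD cones]\label{cor:psd}
Let $\K=\{X\succeq0:\langle A_i,X\rangle\ge b_i,\ i\le m\}$ be bounded and full-dimensional, and let the $A_i$ span a space of dimension $k$. The Dikin walk with the hybrid metric $g=n\nabla^2(-\log\det)+g_{\mathrm{LS}}$ of \cite[Corollary~3]{CK} mixes in $\Ot(n^2(n+k))$ steps.
\end{corollary}

For example, $\Ot(n^3)$ steps suffice on $\{X\succeq0:X_{ii}\le1\text{ for all }i\}$.

\begin{corollary}[Polytopes]\label{cor:poly}
Let $\K$ be a polytope described by one or two bounds on each coordinate, together with further inequalities of rank at most $k$, where $k\ge1$. The Dikin walks with the LS and Lewis-weight metrics mix in $\Ot(dk)$ steps. The same holds for the John metric and the logarithmic barrier if there are at most $k$ further inequalities.
\end{corollary}

Any $d$ linearly independent inequalities can serve as variable bounds, by affine invariance. Hence all four walks mix in $\Ot(d(m-d))$ steps on every polytope. For $n\times n$ doubly stochastic matrices the bound is $\Ot(n^3)$ in place of $\Ot(n^4)$.

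\begin{corollary}[Barriers]\label{cor:barrier}
If $g$ is SSC and is the Hessian of a $\nu$-self-concordant barrier for $\K$, then the Dikin walk mixes in $\Ot(d\nu)$ steps. In particular, a constant multiple of the entropic barrier gives $\Ot(d^2)$ on every convex body.
\end{corollary}

The entropic barrier of the cross-polytope has Hessian $\frac{(d+1)(d+2)}2I$ at the origin, so it has $\bar\nu\gtrsim d^2$.

\begin{proposition}[Sharpness]\label{prop:sharp}
For $1\le k\le d$ there are instances of Corollary~\ref{cor:psd} with $P_g(1/20)\gtrsim n+k$, and instances of Corollary~\ref{cor:poly} for the logarithmic barrier with $P_g(1/20)\gtrsim k$.
\end{proposition}

By the converse in Theorem~\ref{thm:tv}, these two mixing bounds are sharp up to logarithmic factors for the radii used there and in~\cite{CK}.

\section{Proof of Theorem~\ref{thm:tv} via Dirichlet forms}

We compare $\cE_\eta$ with $\eta^2\cI$ directly, without passing through conductance. In this section $\ell\ge2$ and $r\le c\ell^{-3/2}$. Let $\mathcal G\subset\bH$ be the set of downhill pairs with $\mu(x+th,h)\ge e^{-1}\mu(x,h)>0$ for all $t\in[0,\eta]$. The first lemma is the stopping argument of \cite[Lemma~4]{CK}.

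\begin{lemma}\label{lem:good}
$\mu(\bH\setminus\mathcal G)\lesssim e^{-\ell}$.
\end{lemma}

\begin{proof}
An infeasible proposal has $\|h\|_x\ge\sqrt d/r$, which has probability at most $e^{-\ell}$. For a feasible pair in $\bH\setminus\mathcal G$, let $t_*$ be the first time at which $\mu(x+th,h)=e^{-1}\mu(x,h)$. By \eqref{eq:score} and H\"older's inequality,
$1\le\eta^{\ell-1}\int_0^{t_*}|\Xi(x+th,h)|^\ell\D t$.
Before $t_*$ we have $\mu(x,h)\le e\mu(x+th,h)$. Integrating, and substituting $x+th$ for $x$, bounds the measure of these pairs by $e\eta^\ell\E_\mu|\Xi|^\ell$. Now apply Fact~\ref{fact:moment}.
\end{proof}

\begin{lemma}\label{lem:compare}
(a) For every measurable $f:\Omega\to[0,1]$ there is a $C^1$ function $u:\Omega\to[0,1]$ with
$\|f-u\|_{L^2(\pi)}^2+\eta^2\cI(u)\lesssim\cE_\eta(f)+e^{-\ell}$.

(b) Every $C^1$ function $u:\Omega\to[0,1]$ satisfies $\cE_\eta(u)\lesssim\eta^2\cI(u)+e^{-\ell}$.
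\end{lemma}

\begin{proof}
(a) Extend $f$ by zero, and let $p_x$ be the proposal density. Under $p_x$, the variable $s=-\theta_0\cdot(y-x)/(\eta\|\theta_0\|_*)$ is standard Gaussian. Fix a smooth $\kappa\ge0$, compactly supported in $(0,\infty)$, with $\E\kappa(s)=1$. Define
\[
u(x)=\int f(y)\,\kappa(s)\,p_x(y)\D y .
\]
Take coordinates with $g(x)=I$, a unit vector $v$, and $\xi=(y-x)/\eta$. Differentiating in $x$ at fixed $y$ gives
\[
\partial_v\log p_x(y)=\frac{v\cdot\xi}\eta-\frac12\bigl(\cJ[\xi,\xi,v]-\Tr\cJ[\cdot,\cdot,v]\bigr),\qquad|\partial_vs|\le\frac1\eta+|s| .
\]
By SSC, $\partial_v(\kappa p_x)/p_x$ has second moment $O(\eta^{-2})$. It has mean zero and vanishes on uphill proposals. We may therefore subtract $f(x)$ from $f(y)$ and apply Cauchy--Schwarz:
\[
(u(x)-f(x))^2+\eta^2\|\nabla u(x)\|_*^2\lesssim\E_h\bigl[(f(x+\eta h)-f(x))^2\,1_\bH\bigr].
\]
Integrate over $x$. By \eqref{eq:form} the set $\mathcal G$ contributes at most $2e\cE_\eta(f)$, and Lemma~\ref{lem:good} bounds the rest.

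(b) The integrand in \eqref{eq:form} is invariant under $(x,h)\mapsto(x+\eta h,-h)$, so it suffices to integrate over $\bH$. On $\mathcal G$, use $(u(x+\eta h)-u(x))^2\le\eta\int_0^\eta(h\cdot\nabla u(x+th))^2\D t$ and $\mu(x,h)\le e\mu(x+th,h)$. This gives $e\eta^2\cI(u)$, and Lemma~\ref{lem:good} again bounds the rest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tv}]
Put $\delta=\eps^4/(16M^2)$, $\ell=C_1L$ and $r=c\ell^{-3/2}$, with $C_1$ large. Since $\Var f\le2\|f-u\|^2+2\Var u$, Lemma~\ref{lem:compare}(a) shows that every $f:\Omega\to[0,1]$ satisfies
\[
\Var f\le A\,\cE_\eta(f)+Ae^{-\ell}+2\delta\le A\,\cE_\eta(f)+3\delta,\qquad A:=CP/\eta^2 .
\]
Let $B=2M/\eps$, $f_0=\min\{1,B^{-1}\D\nu_0/\D\pi\}$ and $f_j=\lazy^jf_0$. Laziness gives $\Var f_j-\Var f_{j+1}\ge\cE_\eta(f_j)/2$, whence $\Var f_T\le e^{-T/(2A)}+3\delta$. The truncation discards mass at most $M/B=\eps/2$. So the TV distance at time $T\ge2A\log(1/\delta)$ is at most $\eps/2+\frac B2\sqrt{4\delta}=\eps$.

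For the converse, let $u:\Omega\to[0,1]$ be $C^1$, let $\tilde u=u-\E u$, and start from $(1+\tilde u)\pi$. Then $\|\lazy^T\tilde u\|_{L^1}\le2\eps$, so
$\Var u\le\langle\tilde u,(1-\lazy^T)\tilde u\rangle+2\eps\le T\cE_\eta(u)+2\eps$.
Lemma~\ref{lem:compare}(b) completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:gap} via flows}

A spectral gap leaves no room for the additive error in Lemma~\ref{lem:compare}. We avoid it by choosing, for each pair $(x,h)$, a step size small enough to be accepted. We certify the gap by a vector field, following the dual approach of Kook and Vempala to Hit-and-Run~\cite{KV}. Random step sizes have been studied for other Metropolis chains in~\cite{GLR,Qin}. The Dirichlet form is now $\cE=N^{-1}\int_{e^{-N}}^1\cE_\eta\D\eta/\eta$.

\subsection{An estimate on lines}

\begin{lemma}\label{lem:line}
Let $\omega\ge1$ be continuous on a bounded open interval $J$, and let $f$ be bounded and measurable. Put
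\[
\lambda(t)=\sup\Bigl\{l:[t-2l,t+2l]\subset J,\ \int_{t-2l}^{t+2l}\omega\le1\Bigr\},\qquad
\Gamma(t)=\int_{\lambda(t)/2}^{\lambda(t)}(f(t+s)-f(t))^2\frac{\D s}s .
\]
Then $\lambda\le1/4$ is $\frac12$-Lipschitz, and for $F,v\in C_c^1(J)$,
\[
\Bigl|\int fF'\Bigr|\lesssim\int\sqrt\Gamma\,\Bigl(|F'|+\frac{|F|}\lambda\Bigr),\qquad
\int\frac{v^2}{\lambda^2}\lesssim\int(v'^2+\omega^2v^2).
\]
\end{lemma}

\begin{proof}
The claims on $\lambda$ follow from $\omega\ge1$ and inclusion of intervals. Let $\kappa$ be a smooth probability density supported in $(1/2,1)$, and put $\bar f(t)=\int\lambda(t)^{-1}\kappa\bigl(\frac{s-t}{\lambda(t)}\bigr)f(s)\D s$. The $t$-derivative of this kernel is $O(\lambda^{-2})$ and has integral zero. Hence $|\bar f-f|+\lambda|\bar f'|\lesssim\sqrt\Gamma$ almost everywhere. The first inequality follows from $\int fF'=\int(f-\bar f)F'-\int\bar f'F$.

Let $J_t=(t-2\lambda(t),t+2\lambda(t))$. Either $\int_{J_t}\omega=1$, or $J_t$ reaches an end of $J$, near which $v=0$. In both cases $\inf_{J_t}|v|\le\int_{J_t}\omega|v|$, so $|v(t)|\le\int_{J_t}(|v'|+\omega|v|)$. Thus $|v|/\lambda$ is at most four times the Hardy--Littlewood maximal function of $|v'|+\omega|v|$. The $L^2$ maximal inequality finishes the proof.
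\end{proof}

\subsection{From lines to vector fields}

For a vector field $V$, write $\dv_\pi V=\dv V-\theta\cdot V$. Let $\|\mathrm DV\|$ be the Frobenius norm of its Jacobian in coordinates with $g(x)=I$.

\begin{lemma}\label{lem:flow}
For bounded $f$, put $\mathcal D(f)=N\cE(f)+d^{3/2}e^{-N}\int f^2\D\pi$. Every compactly supported $H^1$ field $V$ on $\Omega$ satisfies
\[
\Bigl(\int f\dv_\pi V\D\pi\Bigr)^2\lesssim\mathcal D(f)\int\bigl((\dv_\pi V)^2+\|\mathrm DV\|^2+d\,\|V\|_x^2\bigr)\D\pi .
\]
\end{lemma}

\begin{proof}
By approximation, assume that $V$ is smooth. Put $a(x,h)=h\tp g(x)V(x)$ and $b=\theta\cdot h+\Xi$, and let a prime denote $h\cdot\nabla_x$, so that $\mu'=-b\mu$. Integrating $h\,a\mu$ over downhill $h$ gives $\frac12\pi V$. Therefore
\[
\int f\dv_\pi V\D\pi=2\iint_\bH f\,(a\mu)'\D x\D h .
\]
On each chord $t\mapsto(x+th,h)$, apply Lemma~\ref{lem:line} with $\omega=1+|\Xi|$, $F=a\mu$ and $v=a\sqrt\mu$. This defines $\lambda(x,h)$ and $\Gamma(x,h)$. Fubini's theorem and Cauchy--Schwarz give
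\begin{equation}\label{eq:two}
\Bigl(\int f\dv_\pi V\D\pi\Bigr)^2\lesssim\E_\mu[\Gamma1_\bH]\cdot\E_\mu\bigl[a'^2+(1+\Xi^2+(\theta\cdot h)^2)a^2\bigr].
\end{equation}

\emph{The first factor.} On $\bH$ we have $\mu(x,h)\le e\mu(x+th,h)$ for $0\le t\le\lambda$. So the pairs with $\lambda\ge2e^{-N}$ contribute at most $2eN\cE(f)$.

For the other pairs, bound the squared difference in $\Gamma$ by $2f(x)^2+2f(z)^2$, where $z=x+th$, and substitute $z$ for $x$ in the second term. The Lipschitz property gives $\lambda(z,h)<3e^{-N}$ and $t\in[\lambda(z,h)/3,2\lambda(z,h)]$. These pairs thus contribute at most $C\,\E_\mu[f^21_\bH1_{\{\lambda<3e^{-N}\}}]$.

For $|t|\le1/(2\|h\|_x)$, admissibility gives $x+th\in\Omega$ and $\|h\|_{x+th}\le2\|h\|_x$. Also $|\Xi(x,h)|\le\|h\|_x^3+\sqrt d\,\|h\|_x$ by SSC. Hence $1/\lambda\lesssim1+\|h\|_x^3+\sqrt d\,\|h\|_x$, whose mean given $x$ is $O(d^{3/2})$. By Markov's inequality, the first factor in \eqref{eq:two} is $O(\mathcal D(f))$.

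\emph{The second factor.} Take coordinates with $g(x)=I$. SSC gives $\|\cJ\|_{\mathrm F}\le2\sqrt d$, so
\begin{equation}\label{eq:lower}
\|\mathrm D(gV)-\mathrm DV\|_{\mathrm F}\le2\sqrt d\,\|V\|_x,\qquad
\Tr\mathrm D(gV)=\dv_\pi V+(\theta+\tau)\cdot V .
\end{equation}
Since $a'=h\tp\mathrm D(gV)h$, we have $\E_ha'^2\le(\Tr\mathrm D(gV))^2+2\|\mathrm D(gV)\|_{\mathrm F}^2$. With Fact~\ref{fact:moment} for $\ell=4$, the second factor is at most a constant times
\[
\int\bigl((\dv_\pi V)^2+\|\mathrm DV\|^2+(d+\|\theta\|_*^2)\|V\|_x^2\bigr)\D\pi .
\]
To remove $\theta$, put $w=\|V\|_x$ and note that $\dv_\pi(g^{-1}\theta)=-\tau\cdot\theta-\|\theta\|_*^2$. Then $\int\dv_\pi(w^2g^{-1}\theta)\D\pi=0$ and Cauchy--Schwarz give
$\int\|\theta\|_*^2w^2\D\pi\lesssim\int(dw^2+\|\nabla w\|_*^2)\D\pi$.
Finally, $\|\nabla w\|_*\le\|\mathrm DV\|+w$ by SSC.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
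We first build cutoffs. Let $\varrho$ be one minus the gauge of $\K$ about an interior point. It is concave and nonnegative on $\K$, so condition (iii) gives $\|\nabla\varrho\|_*\le\varrho$. The functions $\chi_j=(1+j^{-1}\log\varrho)_+$ have compact support in $\Omega$, increase to $1$, and satisfy $\|\nabla\chi_j\|_*\le1/j$. Cutting off and mollifying extends the Poincar\'e inequality to the Hilbert space of $u\in H^1_{\mathrm{loc}}\cap L^2(\pi)$ with $\cI(u)<\infty$.

Let $f$ be bounded with mean zero. Let $u$ minimize $\|f-u\|^2+\cI(u)/d$ over this space, and call the minimum $Q$. The Euler--Lagrange equation gives
\[
d^{-1}\dv_\pi(g^{-1}\nabla u)=u-f,\qquad Q=\langle f,f-u\rangle .
\]
The coefficients are $C^1$, so $u\in H^2_{\mathrm{loc}}$ by interior elliptic regularity. Put $V_j=d^{-1}\chi_jg^{-1}\nabla u$. Then $\dv_\pi V_j\to u-f$ in $L^2(\pi)$, and $d\int\|V_j\|_x^2\D\pi\le Q$.

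Two integrations by parts give $\int\Tr\bigl((\mathrm DV_j)^2\bigr)\D\pi=\int(\dv_\pi V_j)^2\D\pi$. Any matrix satisfies $\|A\|_{\mathrm F}^2=\Tr(A^2)+\frac12\|A-A\tp\|_{\mathrm F}^2$. By \eqref{eq:lower} and the symmetry of $\nabla^2u$, in coordinates with $g(x)=I$,
\[
\|\mathrm DV_j-\mathrm DV_j\tp\|_{\mathrm F}\le\frac{2\|\nabla u\|_*}{jd}+4\sqrt d\,\|V_j\|_x .
\]
Hence $\limsup_j\int\|\mathrm DV_j\|^2\D\pi\lesssim Q$. Letting $j\to\infty$ in Lemma~\ref{lem:flow} yields $Q^2\lesssim\mathcal D(f)Q$. Therefore
\[
\Var f\le2\|f-u\|^2+2P\cI(u)\le2dPQ\lesssim dPN\cE(f)+d^{5/2}Pe^{-N}\Var f .
\]
Our choice of $N$ absorbs the last term. The spectral gap is thus at least $c/(dPN)$, and the lazy kernel contracts $\chi^2$ at the stated rate.
\end{proof}

\section{Applications}

By Theorem~\ref{thm:tv}, each corollary reduces to a bound on $P_g(\delta)$.

\subsection{A condition on chords}

Call a continuous positive-semidefinite field $g_0$ \emph{$\nu$-chordal} if, for every segment $\{x+sv:a<s<b\}\subset\Omega$, the function $w(s)=v\tp g_0(x+sv)v$ satisfies
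\begin{equation}\label{eq:chord}
\int_s^tw\le\nu\Bigl(\frac1{s-a}+\frac1{b-t}\Bigr)\qquad(a<s<t<b).
\end{equation}
A $\bar\nu$-symmetric field is $\bar\nu$-chordal, because $w(s)\le\bar\nu/\min\{s-a,b-s\}^2$.

\begin{lemma}\label{lem:oned}
If $w>0$ satisfies \eqref{eq:chord} and $p$ is a log-concave probability density on $(a,b)$, then $\Var_pu\le16\nu\int u'^2p/w$.
\end{lemma}

\begin{proof}
Condition \eqref{eq:chord} passes to subintervals, so assume $p>0$ on $(a,b)$. Let $F$ be the distribution function and $s_0$ the median. The function $p\circ F^{-1}$ is concave and nonnegative. Hence $\sup p\le2p(s_0)$, and $p(t)\le2p(s)$ for $s_0\le s\le t$. Moreover, $(1-F)/p$ is nonincreasing. For $s_0\le s\le t$ it follows that
\[
\frac{1-F(t)}{p(s)}\le\min\Bigl\{2(b-t),\frac1{2p(s_0)}\Bigr\}\le2\min\{b-t,\,s_0-a\}.
\]
So $\sup_t(1-F(t))\int_{s_0}^tw/p\le4\nu$. By Muckenhoupt's inequality~\cite{Muck}, $\int_{s_0}^b(u-u(s_0))^2p$ is at most four times this supremum times $\int_{s_0}^bu'^2p/w$. The left half is symmetric.
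\end{proof}

Part (b) below says that a Hessian costs only the typical oscillation of its potential.

\begin{proposition}\label{prop:chord}
(a) If $g$ is $\nu$-chordal, then $P_g(0)\le16\nu$.

(b) Let $g\preceq g_0+\nabla^2\Phi$, where $g_0$ is $\nu$-chordal, $\Phi$ is convex and $C^2$, and $\pi(|\Phi|>\Delta)\le\delta$ for some $\Delta>0$. Then $P_g(6\delta)\le16(\nu+8\Delta)$.
\end{proposition}

\begin{proof}
We use the localization lemma~\cite{KLS}. Suppose that $f_1,f_2$ are continuous on a compact convex set, and that a log-concave measure on it has $\int f_1=0$ and $\int f_2>0$. Then some log-concave probability measure on a segment of the set, possibly a point, has the same two properties.

We prove (b); for (a), omit $\Phi$. Put $P=16(\nu+8\Delta)$ and $\beta=\min\{1,(|\Phi|/\Delta-1)_+\}$, so that $\int\beta\D\pi\le\delta$. Exhaust $\Omega$ by compact convex sets, and take $f_1=u-\E u$ and $f_2=f_1^2-P\|\nabla u\|_*^2-6\beta$. It then suffices to prove
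\[
\Var_pu\le P\int\|\nabla u\|_*^2\,p+6\beta_0,\qquad\beta_0:=p(|\Phi|\ge2\Delta),
\]
for every log-concave density $p$ on a segment. We may assume $\beta_0<1/6$.

Let $(a,b)$ be the set of points with mass more than $3\beta_0$ on each side. It lies in the interval $[a',b']=\{\Phi\le2\Delta\}$. Suppose that $\Phi(t)\le-6\Delta$ for some $t\in(a,b)$. By unimodality, $p$ decreases away from $t$ on one side, say the right. By convexity, $\Phi\le-2\Delta$ on the left half of $[t,b']$. Then $[t,b']$ has mass at most $2\beta_0$, and the mass to the right of $t$ is at most $3\beta_0$, a contradiction.

So $\Phi$ oscillates by at most $8\Delta$ on $(a,b)$. Convexity now gives $\Phi'(t)\le8\Delta/(b-t)$ and $-\Phi'(s)\le8\Delta/(s-a)$. Hence $g$ satisfies \eqref{eq:chord} on $(a,b)$ with parameter $\nu+8\Delta$. Apply Lemma~\ref{lem:oned} there, using $u'^2/w\le\|\nabla u\|_*^2$. The complement of $(a,b)$ adds at most $6\beta_0$ to the variance.
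\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:barrier}]
A $\nu$-self-concordant barrier satisfies $\nabla\phi(x)\cdot(y-x)\le\nu$ for $y\in\K$~\cite{NN}. Its Hessian is therefore $\nu$-chordal, which proves the first claim.

The entropic barrier has $\nu=O(d)$~\cite{BE}. Its tensor $\cJ$ is, up to sign, the third moment tensor of an isotropic log-concave vector $Y$. The Poincar\'e constant of $Y$ is bounded by a universal constant~\cite[Theorem~1.1]{BKL}. For a unit vector $v$ and symmetric $A$, this gives $|\langle\cJ[\cdot,\cdot,v],A\rangle|\le\Var(Y\tp AY)^{1/2}\lesssim\|A\|_{\mathrm F}$. So a constant multiple of the barrier is SSC, an implication noted in~\cite{LLV}.
\end{proof}

\subsection{Truncated PSD cones}

We show that $\log\det X$, up to a linear term, fluctuates by only $\Ot(1+k/n)$. Throughout, $L\ge\log(2n)$.

Let $R$ be a space of symmetric matrices of dimension $k\ge1$, let $\Pi$ be the orthogonal projection onto $R$, and let $v(y)$ be the $(d-k)$-dimensional volume of $\cF_y=\{X\succeq0:\Pi X=y\}$. The function $v$ is log-concave and homogeneous of degree $d-k$. For $S\succ0$, let
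\[
\w_S(X)=b_n(\det S)^{(n+1)/2}e^{-\langle S,X\rangle/2}\,1_{\{X\succeq0\}}
\]
be the Wishart density of $\sum_{i\le n+1}z_iz_i\tp$, with independent $z_i\sim\mathsf N(0,S^{-1})$. If $S\in R$, then $\Pi X$ has density
\[
p_S(y)=b_n(\det S)^{(n+1)/2}e^{-\langle S,y\rangle/2}v(y)
\]
and mean $y_S=(n+1)\Pi S^{-1}$. Since $\Var\langle A,X\rangle=2(n+1)\Tr\bigl((AS^{-1})^2\bigr)$, Fact~\ref{fact:lc}(c) gives
\begin{equation}\label{eq:local}
|\log p_S(y_S)|\lesssim kL\qquad\text{if }S\in R\text{ and }e^{-CL}I\preceq S\preceq e^{CL}I .
\end{equation}
Estimating a volume through a maximum-entropy density in this way is an idea of Barvinok and Hartigan~\cite{BH}.

Write $\w=\w_I$, let $\kappa_n$ be the volume of the unit ball of $\R^n$, and put
\[
D(X)=(2\pi)^{-n/2}\vol\{z:zz\tp\preceq X\}=(2\pi)^{-n/2}\kappa_n\sqrt{\det X}.
\]
Adding one more standard Gaussian term $zz\tp$ turns $\w$ into the density $D\w$.

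\begin{lemma}\label{lem:column}
Let $H$ be a log-concave function on the PSD cone with values in $[0,1]$, supported in $\{\Tr X\ge2d-1\}$. Let $q=\int HD\w>0$. Under the density $HD\w/q$ we have $\E D^{-1}\le2q^{-1/(n+2)}$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the standard Gaussian density on $\R^n$. Tilt $n+2$ independent standard Gaussian vectors by $H(\sum z_iz_i\tp)/q$. Each $z_i$ then has density
\[
\rho(z)=\frac{\varphi(z)}q\int H(X+zz\tp)\,\w(X)\D X,\qquad\text{so}\quad\frac{\rho(0)}{\varphi(0)}=\E D^{-1}.
\]
Relative entropy with respect to a product is superadditive, so $\KL(\rho\|\varphi)\le\log(1/q)/(n+2)$. The trace condition gives $\E|z|^2\ge(2d-1)/(n+2)\ge n-1$.

By Pr\'ekopa's theorem, $t\mapsto\rho(\sqrt t\,z)$ is log-concave, so $\rho(\sqrt t\,z)\ge\rho(0)^{1-t}\rho(z)^t$ for $0<t<1$. Integrate over $z$, apply Jensen's inequality, and let $t\uparrow1$. This gives
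\[
\log\rho(0)\le\E\log\rho(z)+\frac n2=\KL(\rho\|\varphi)+\log\varphi(0)+\frac{n-\E|z|^2}2 .
\]
The two preceding bounds finish the proof.
\end{proof}

\begin{lemma}\label{lem:fiber}
Suppose that $\cF_y$ is bounded and contains a positive definite matrix. Let $X_*$ maximize the determinant on $\cF_y$, and let $X$ be uniform on $\cF_y$. There is a number $c_n$, depending only on $n$, such that with probability at least $1-Ce^{-L}$,
\[
|\log\det X-\log\det X_*-c_n|\lesssim(1+k/n)L .
\]
\end{lemma}

\begin{proof}
After a congruence, $X_*=(n+1)I$. Optimality gives $X_*^{-1}\in R$. So $I\in R$, $y=y_I$, and $\Tr X=2d$ on $\cF_y$. We show that $|\log D(X)|\lesssim(1+k/n)L$.

\emph{Upper tail.} Let $S/2\in R$ be a supergradient of $\log v$ at $y$. Adding a PSD matrix maps a fiber into another fiber, so $S\succeq0$. Homogeneity gives $\langle S,y\rangle=2(d-k)$, and hence $\Tr S\le n$. Put $S'=S+I/(2d)$. The function $e^{-\langle S,\cdot\rangle/2}v$ is maximal at $y$, so
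\[
p_{S'}(y_{S'})\le b_n(\det S')^{(n+1)/2}e^{-(d-k)}v(y)=(\det S')^{(n+1)/2}e^kp_I(y).
\]
Applying \eqref{eq:local} to $S'$ and to $I$ yields $\det S'\ge e^{-CkL/n}$.

The set $\{X\in\cF_y:X\succeq zz\tp\}$ has volume $v(y-\Pi zz\tp)\le v(y)e^{-z\tp Sz/2}$, and it is empty if $|z|^2>2d$. By Fubini's theorem,
\[
\E D(X)\le(2\pi)^{-n/2}\int_{|z|^2\le2d}e^{-z\tp Sz/2}\D z\le\sqrt e\,(\det S')^{-1/2}\le2e^{CkL/n}.
\]
Markov's inequality gives the upper tail.

\emph{Lower tail.} We thicken the fiber, and then reveal a Gaussian vector to create the factor $D$ needed in Lemma~\ref{lem:column}.

Put $t=e^{-L}/(10d)$ and $Q=\{X:|\Pi X-y|\le t/n\}$. On $Q$ we have $|\Tr X-2d|\le1$. By Fact~\ref{fact:lc}(c), $p_I$ is within a factor $2$ of $p_I(y)$ on $\Pi Q$. Hence $\w(Q)\ge e^{-CkL}$, and on the PSD part of $Q$ the density $\w(\cdot\mid Q)$ is within a constant factor of $1/(v(y)\vol\Pi Q)$.

Let $E$ be independent of $X$ and uniform on the ball of radius $t/n$ in $R$. By Fact~\ref{fact:lc}(b), $X\succeq tX_*\succeq2tI$ except with probability $e^{-L}$. On this event, $X+E\succeq tI$ and $|\log\det(X+E)-\log\det X|\le1$. Restricted to this event, the law of $X+E$ is at most $C\w(\cdot\mid Q)$. It therefore suffices to prove the lower tail for $X'\sim\w(\cdot\mid Q)$ on the event $X'\succeq tI$.

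Draw $\zeta\sim\mathsf N(0,X'^{-1})$. Put $H_\zeta(X)=1_Q(X)e^{-\zeta\tp X\zeta/2}$ and $q(\zeta)=\int H_\zeta D\w$. Then $\zeta$ has density $q(\zeta)/(\kappa_n\w(Q))$, and $X'$ given $\zeta$ has density $H_\zeta D\w/q(\zeta)$. Set
\[
B^2=ne^L/t,\qquad q_0=e^{-L}B^{-n}\w(Q)\ge e^{-C(n+k)L}.
\]
Each of the following events has probability at most $e^{-L}$:
\begin{itemize}
\item $X'\succeq tI$ and $|\zeta|>B$, by Markov's inequality;
\item $|\zeta|\le B$ and $q(\zeta)<q_0$, by the formula for the density of $\zeta$;
\item $q(\zeta)\ge q_0$ and $D(X')^{-1}>2e^Lq_0^{-1/(n+2)}$, by Lemma~\ref{lem:column}.
\end{itemize}
Outside these events, $X'\succeq tI$ implies $-\log D(X')\lesssim(1+k/n)L$.
\end{proof}

\begin{proposition}\label{prop:det}
In the setting of Corollary~\ref{cor:psd}, let $X\sim\pi\propto e^{-\langle\theta,X\rangle}1_\K$. With probability at least $1-Ce^{-L}$, the convex function $\Phi(X)=-\log\det X+\frac2{n+1}\langle\theta,X\rangle$ is within $C(1+k/n)L$ of a fixed number.
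\end{proposition}

\begin{proof}
After a congruence, $\E X=I$. Let $R$ be the span of $\theta$ and the $A_i$; its dimension is $k$ or $k+1$. Given $y=\Pi X$, the matrix $X$ is uniform on $\cF_y\subset\K$. Let $X_*$ be as in Lemma~\ref{lem:fiber}, and put $t=e^{-L}/d$. By Fact~\ref{fact:lc}(a,b) and Markov's inequality for the trace, with probability at least $1-Ce^{-L}$,
\[
tI\preceq X\preceq ne^LI,\qquad X\succeq tX_* .
\]
Also $X\preceq nX_*$, because $\Tr(X_*^{-1}X)=n$. So \eqref{eq:local} applies to $S=(n+1)X_*^{-1}\in R$, for which $y_S=y$ and $\langle S,y\rangle=2d$. It gives
\[
\log v(y)=\tfrac{n+1}2\log\det X_*+c_n'+O(kL),
\]
with $c_n'$ depending only on $n$. On its support, the density of $y$ is proportional to $e^{-\langle\theta,y\rangle}v(y)$. By Fact~\ref{fact:lc}(a), its logarithm is within $O(k+L)$ of its supremum, except with probability $e^{-L}$. Thus $\frac{n+1}2\log\det X_*-\langle\theta,X\rangle$ is within $O(kL)$ of a fixed number. Lemma~\ref{lem:fiber} lets us replace $X_*$ by $X$.
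\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:psd}]
We have $g=g_{\mathrm{LS}}+\nabla^2(n\Phi)$. The field $g_{\mathrm{LS}}$ has symmetry parameter $O(k\log^2(em))$~\cite[\S6.3]{CK}. Propositions~\ref{prop:chord}(b) and~\ref{prop:det} give
$P_g(\delta)\lesssim k\log^2(em)+(n+k)\log(2n/\delta)$.
Apply Theorem~\ref{thm:tv}, using $d\le n^2$.
\end{proof}

\subsection{Polytopes}

Here the barrier fluctuates by $\sqrt d$ even on the cube, so Proposition~\ref{prop:chord}(b) is not enough. We compare $\pi$ with a product measure and transport mass along segments. This follows E.~Milman's principle that concentration implies isoperimetry in the presence of convexity~\cite{Milman}.

\begin{proposition}\label{prop:box}
Let $\K$ be as in Corollary~\ref{cor:poly}, with slacks $s_j(x)=a_j\cdot x-b_j$ for $j\le m$. Let $g=\sum_jw_j(x)a_ja_j\tp/s_j^2$. Suppose that each variable bound has weight at most $\Lambda$, and that the other weights sum to at most $\Lambda k$. Then $P_g(\delta)\lesssim\Lambda k\log^4(m/\delta)$ for $0<\delta<1/2$.
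\end{proposition}

\begin{proof}
Put $t=c\delta/m$ and $L=\log(1/t)$. Write $\K=Q\cap\prod_iI_i$, where each $I_i$ is an interval or a half-line and $Q$ is cut out by the further inequalities.

\emph{A product measure.} Let $\mathsf h_i(a)$ be the largest entropy of a density on $I_i$ with mean $a$. It is smooth and concave, tends to $-\infty$ at the finite ends of $I_i$, and is attained by the density proportional to $e^{-\mathsf h_i'(a)s}$. Let $x_*$ maximize $\sum_i\mathsf h_i(x_i)-\theta\cdot x$ on $\K$. Let $\pi_0\propto e^{-\theta'\cdot x}$ be the corresponding product density on $\prod_iI_i$, with mean $x_*$. Shift and rescale the coordinates so that $x_*=0$ and $\pi_0$ is isotropic.

Let $R$ be a subspace of dimension $\min\{k,d\}$ containing the normals of $Q$. Optimality gives $(\theta-\theta')\cdot x\ge0$ on $Q$, and hence $\theta-\theta'\in R$. Thus
\[
\pi=F\pi_0/Z,\qquad F(x)=e^{-(\theta-\theta')\cdot x}1_Q(x),
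\]
where $F$ is log-concave, is maximal at $0$, and depends only on the projection of $x$ onto $R$.

\emph{A typical set.} Each factor of $\pi_0$ is a truncated exponential density with mean $0$ and variance $1$. So $I_i\supset[-1,1]$, $|\theta_i'|\le1$, and $|s|\le C(2+\theta_i's)$ on $I_i$. Fact~\ref{fact:lc}(a) and $F\le F(0)$ give $\pi(0)\ge e^{-d}\sup\pi$ and $\E_\pi\,\theta'\cdot x\le d$. In particular, $\E_\pi|x|\lesssim d$. Let
\[
\K_0=\{x\in(1-t)\K:\ |x|\le1/t,\ \ t\le s_j(x)/\E_\pi s_j\le1/t\ \text{ for all }j\}.
\]
Apply Fact~\ref{fact:lc}(b) at $0$ and at the barycenter. With Markov's inequality, this gives $\pi(\K_0^c)\lesssim mt$.

\emph{Domination.} Let $A\subset\K_0$ with $\pi(A)\ge t$, and let $X_A\sim\pi(\cdot\mid A)$. Let $E_A$ be independent and uniform on the ball of radius $t/2$ in $R$. Then $X_A+E_A$ lies in $J=\prod_iJ_i$, where
$J_i=\{s\in I_i:\dist(s,\partial I_i)\ge t/2,\ |s|\le2/t\}$.
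Since $F$ is nonincreasing along rays from $0$, Fact~\ref{fact:lc}(c) gives, with integrals over $R$,
\[
Z\ge2^{-8k}\int_{|y|\le1/9}F\ge2^{-8k}(t/9)^k\int_{|y|\le1/t}F .
\]
The shift $E_A$ changes $\pi_0$ by at most a factor $e$. Averaging over $E_A$ therefore shows that $X_A+E_A$ has density at most $e^{CkL}\pi_0$. Its relative entropy with respect to $\pi_0(\cdot\mid J)$ is $O(kL)$.

\emph{A coupling.} Let $B\subset\K_0$ also have measure at least $t$. Let $T_A$ and $T_B$ be the increasing triangular (Knothe) maps from the uniform measure on a cube to the laws of $(X_A+E_A,E_A)$ and $(X_B+E_B,E_B)$. Couple the two laws by evaluating both maps at the same uniform point. We claim that for $0\le\lambda\le1$,
\begin{equation}\label{eq:density}
X_\lambda:=(1-\lambda)X_A+\lambda X_B\quad\text{has density at most}\quad\pi/\min\{\pi(A),\pi(B)\}.
\end{equation}
Let $\tilde\pi$ be the log-concave density of $(X+E,E)$ for $X\sim\pi$. Almost everywhere, $\tilde\pi(T_A)\prod_i\partial_iT_A^i=\pi(A)$, and likewise for $B$. By log-concavity and the AM--GM inequality, $T=(1-\lambda)T_A+\lambda T_B$ satisfies $\tilde\pi(T)\prod_i\partial_iT^i\ge\min\{\pi(A),\pi(B)\}$. Every increasing triangular map satisfies $\int\psi(T)\prod_i\partial_iT^i\le\int\psi$ for $\psi\ge0$. Since $X_\lambda$ is a linear function of $T$, this proves \eqref{eq:density}.

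Next define $\sigma_i$ by $\sigma_i'(s)=1/\dist(s,\partial I_i)$, and let $\sigma=(\sigma_i)$. In the coordinate $\sigma_i$, the $i$th factor of $\pi_0(\cdot\mid J)$ lives on an interval of length $O(L)$. By Lemma~\ref{lem:oned}, its Poincar\'e constant is at most $16$. For such a measure, the optimal transport cost to any other measure, for the cost $\min\{|s-s'|,|s-s'|^2\}$, is $O(\KL)$~\cite{BGL}. The quadratic cost is therefore $O(L\cdot\KL)$, and the monotone coupling attains it. As in Talagrand's argument~\cite{Tal}, sum this bound over the first $d$ conditional laws in the Knothe map and use the chain rule for relative entropy. Doing so for $A$ and for $B$ gives
\begin{equation}\label{eq:cost}
\E|\sigma(X_A)-\sigma(X_B)|^2\lesssim kL^2,
\end{equation}
because the shifts $E_A,E_B$ change $\sigma$ by at most $1$ in Euclidean norm.

\emph{Speed along the segment.} Let $z_j=\log(s_j(X_A)/s_j(X_B))$, so that $|z_j|\le2L$. Put $\omega(\lambda)=1/\max\{t^2,\min\{\lambda,1-\lambda\}\}$. Then $\int_0^1\omega\lesssim L$ and
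\[
\frac{|s_j(X_B)-s_j(X_A)|}{s_j(X_\lambda)}\le\omega(\lambda)\min\{1,|z_j|\}.
\]
For a bound on the $i$th variable, $|z_j|\le|\sigma_i(X_A)-\sigma_i(X_B)|$. By \eqref{eq:cost} and the hypothesis on the weights, with probability at least $1/2$,
\begin{equation}\label{eq:speed}
\|X_B-X_A\|_{X_\lambda}^2\lesssim\Lambda kL^2\omega(\lambda)^2\qquad\text{for all }\lambda .
\end{equation}

\emph{Conclusion.} Let $u:\Omega\to[0,1]$ be $C^1$, with median $u_0$ under $\pi(\cdot\mid\K_0)$. For $l\ge0$ put
\[
B=\K_0\cap\{u\le u_0\},\quad A_l=\K_0\cap\{u\ge u_0+2^{-l}\},\quad S_l=\{2^{-l-1}<u-u_0<2^{-l}\}.
\]
Then $\pi(B)\ge1/4$. Along any segment from $A_l$ to $B$, the function $u$ changes by at least $2^{-l-1}$ inside $S_l$. If $\pi(A_l)\ge t$, then \eqref{eq:speed}, Cauchy--Schwarz and \eqref{eq:density} give
\[
4^{-l}\lesssim\Lambda kL^3\int_0^1\omega(\lambda)\,\E\bigl[(1_{S_l}\|\nabla u\|_*^2)(X_\lambda)\bigr]\D\lambda
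\lesssim\frac{\Lambda kL^4}{\pi(A_l)}\int_{S_l}\|\nabla u\|_*^2\D\pi .
\]
The sets $S_l$ are disjoint, so
$\int_{\K_0}(u-u_0)_+^2\D\pi\le4\sum_l4^{-l}\pi(A_l)\lesssim\Lambda kL^4\cI(u)+t$.
The negative part is handled in the same way, and $\K_0^c$ adds $O(mt)$. For small $c$, the total error is at most $\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
We use the definitions in \cite[\S2.4]{CK}. In all four metrics each weight is $O(\log^2(em))$, which settles the case of at most $k$ further inequalities. The Lewis weights $\bar w_j$ are leverage scores, so their sum over rows of rank at most $k$ is at most $k$. For $p=2(1+\log m)$, H\"older's inequality gives $\sum\bar w_j^{1-2/p}\le m^{2/p}k\le ek$ over the same rows. In every case Proposition~\ref{prop:box} applies with $\Lambda\lesssim\log^2(em)$, and Theorem~\ref{thm:tv} finishes the proof.
\end{proof}

\subsection{Sharpness}

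\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Take $\theta=0$. Suppose that a smooth function $s>0$ satisfies $\|\nabla\log s\|_*^2\le1/A$ and has a nonincreasing density on $(0,\infty)$, with median $s_0$. Then $\pi(s\le s_0/2)\ge1/4$. Let $u$ be a smooth function of $\log s$, with slope $O(1)$, that is $0$ for $s\le s_0/2$ and $1$ for $s\ge s_0$. Then $\Var u\ge1/8$ and $\cI(u)\lesssim1/A$, so $P_g(1/20)\gtrsim A$.

For polytopes, take the simplex $\{x\ge0,\ \sum_ix_i\le1\}$ and list $x_1\ge0$ a further $k-1$ times. The function $s=x_1$ works with $A=k$.

For PSD cones, let $X'$ be $X$ without its first $j$ rows and columns, and put $s=(\det X/\det X')^{1/j}$. The matrix $X^{1/2}(X^{-1}-0\oplus X'^{-1})X^{1/2}$ is a projection of rank $j$. Hence $\|\nabla\log s\|_*^2\le1/(nj)$.

If $k<2n$, take $j=1$ and the single constraint $\Tr X\le1$. Subtracting $te_1e_1\tp$ lowers $s$ by $t$, preserves volume, and preserves feasibility while $t<s$. So $s$ has a nonincreasing density.

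If $k\ge2n$, take $j=\lfloor k/n\rfloor$ and add the constraints $|X_{il}-\delta_{il}X_{11}|\le\epsilon$ for $i\le j$ and $l\ge i$, with $(i,l)\ne(1,1)$. The total rank is at most $nj\le k$. As $\epsilon\to0$, the target converges weakly to the uniform measure on the matrices $sI_j\oplus X'\succeq0$ of trace at most $1$. Under this limit, $s$ has a nonincreasing density. For small $\epsilon$, the function $u$ built from the limit has variance at least $1/10$, so $P_g(1/20)\gtrsim nj\gtrsim n+k$.
\end{proof}

\end{document}
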